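\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\hat{\mathfrak g}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\kk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\UU}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Jm}[1]{J\text{-mod}_{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bimodules over simple Jordan superalgebras via weight idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

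\begin{abstract}
We give a short proof of the Kashuba--Serganova description of finite-dimensional bimodules over the Jordan superalgebras $JP(2)$, $Kan(n)$, $M_{1,1}^+$ and the superalgebras of a bilinear form. In the first three cases we compute the universal enveloping algebras up to Morita equivalence, for all central characters at once.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\C$ is an algebraically closed field of characteristic zero. A Jordan superalgebra is a supercommutative algebra $J$ whose multiplication operators satisfy, with the usual rule of signs,
\begin{equation}\label{jordan}
L_{(ab)c}+L_aL_cL_b+L_bL_cL_a=L_{ab}L_c+L_{bc}L_a+L_{ca}L_b .
\end{equation}
The simple finite-dimensional ones were found by Kac \cite{Kac1} and Kantor \cite{Kan}. A $J$-bimodule is a superspace $M$ with an action of $J$ for which the split null extension $J\oplus M$ is Jordan; it satisfies \eqref{jordan} as well. If $J$ is unital, every bimodule is the direct sum of a trivial, a \emph{special} and a \emph{unital} one, on which $1\in J$ acts by $0$, $\frac12$ and $1$ respectively. Special bimodules are the same as unital Jordan homomorphisms $a\mapsto 2L_a$ from $J$ to $\End(M)^+$. For $s=\frac12,1$ the bimodules with $L_1=s$ are the modules over an associative superalgebra $U_s(J)$ generated by the $L_a$, the universal enveloping algebra; see \cite{J,MZ1}. We write $\Jm{s}$ for the category of the finite-dimensional ones.

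Irreducible bimodules were determined in a series of papers, among them \cite{Sht,MZ1,MZ3,MZ4,MZ2,MSZ,FS,MS}. This work also settled the structure of $\Jm{s}$ for simple unital $J$, apart from $JP(2)$, the Kantor doubles $Kan(n)$, the matrix superalgebra $M^+_{1,1}$ and the superalgebras of a bilinear form. Kashuba and Serganova \cite{KS} treated these four cases.

To state their result, let $\NN_d$ be the category of finite-dimensional vector spaces with $d$ commuting nilpotent operators. Let $\mathcal Q_1$ and $\mathcal Q_2$ be the categories of finite-dimensional nilpotent representations of the following quivers with relations:
$$
\mathcal Q_1:\quad \xymatrix{\bullet \ar@(ul,ur)[]^{\alpha} \ar[r]^\beta & \bullet\ar@(ul,ur)[]^{\gamma}}\quad \beta\alpha=\gamma\beta;
\qquad
\mathcal Q_2:\quad \xymatrix{\bullet \ar@(ul,ur)[]^{\alpha} \ar@(dl,dr)[]_{\zeta}\ar@/^0.4pc/[r]^\beta & \bullet\ar@(ul,ur)[]^{\gamma}\ar@(dl,dr)[]_{\eta}\ar@/^0.4pc/[l]^{\delta}}\quad
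\begin{array}{ll}\beta\alpha=\gamma\beta,&\beta\zeta=\eta\beta,\\ \alpha\delta=\delta\gamma,&\zeta\delta=\delta\eta,\\ \alpha\zeta=\zeta\alpha,&\gamma\eta=\eta\gamma.\end{array}
$$
Let $\gh$ be the universal central extension of the Tits--Kantor--Koecher (TKK) superalgebra of $J$. Its center $Z$ acts on bimodules, so $\Jm{s}$ is the direct sum of subcategories $\Jm{s}^\chi$ with generalized central character $\chi\in Z^*$.

\begin{thm}[Kashuba--Serganova]\label{main}
In cases {\rm(a)--(c)} every non-zero category $\Jm{s}^\chi$ consists of two blocks, interchanged by the change of parity.
\begin{enumerate}
\item[(a)] For $J=JP(2)$ we have $Z^*=\C$. For every $\chi$ the special blocks are equivalent to $\NN_1$ and the unital blocks to $\mathcal Q_1$.
\item[(b)] For $J=Kan(n)$, $n\ge2$, we have $Z^*=\C$ and $\Jm{\frac12}=0$. For every $\chi$ the unital blocks are equivalent to $\NN_1$.
\item[(c)] For $J=M_{1,1}^+$ we have $Z^*=\C^3$, with coordinates $c,k,p$; put $\Delta=c^2-kp$. Special blocks exist exactly when $\Delta(\chi)=1$, and are equivalent to $\NN_2$. The unital blocks are equivalent to $\NN_3$ if $\Delta(\chi)\ne4$, and to $\mathcal Q_2$ if $\Delta(\chi)=4$.
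\item[(d)] If $J$ is the superalgebra of a non-degenerate bilinear form and $J_{\bar1}\neq0$, then $\Jm{\frac12}=0$ and $\Jm{1}$ is semisimple.
\end{enumerate}
\end{thm}

The proof in \cite{KS} starts from the simple $\gh$-modules, relying in part on classifications due to Mart\'\i nez--Zelmanov and Shapovalov. It computes their extensions and then constructs projective objects in a chain of subcategories. Central characters of different types need separate arguments.

We compute $U_s(J)$ instead. This needs no prior list of simple modules, no extension groups, and no case distinction on $\chi$. With $R=\C[c,k,p]$, the enveloping algebras are Morita equivalent to the following purely even algebras:
$$
\begin{array}{c|ccc}
 & JP(2) & Kan(n) & M_{1,1}^+\\ \hline
U_{\frac12} & \C[z] & 0 & R/(\Delta-1)\\[1mm]
U_1 & \begin{pmatrix}\C[z]&\C[z]\\0&\C[z]\end{pmatrix} & \C[z] & \begin{pmatrix}R&R\\(\Delta-4)R&R\end{pmatrix}
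\end{array}
$$
Parts (a)--(c) are read off from this table, and so are the simple bimodules.

The main observation is that the weights of all relevant $\gh$-modules lie in a cube. For $JP(2)$ and $M^+_{1,1}$ one edge of the cube determines the bimodule, and only four odd root vectors act along it. For $Kan(n)$ the enveloping algebra contains a Clifford algebra that is non-degenerate for every $\chi$, and its weights already fill the cube. Part (d) comes from a dimension count. Besides textbook facts, we quote only the TKK construction, the list of TKK superalgebras, and the derivations of the Hamiltonian superalgebra. The finer information in \cite{KS} on $\gh$-modules with trivial composition factors is not needed and is not reproved.

Several ingredients are borrowed. The passage from bimodules to $\gh$-modules comes from \cite{Sht,MZ4,KS1,KS}; related envelopes for Jordan algebras are studied in \cite{LM}. The first row of the table is known, see \cite{MZ1} for $JP(2)$ and $M^+_{1,1}$ and \cite{KS} for $Kan(n)$. Weight idempotents are used as in the presentation of Schur algebras in \cite{DG}, Lemma~\ref{edge} is a version of the Harish-Chandra projection, and splitting off a Clifford factor is a standard device. The induced and spinor modules, the $SL(2)$-symmetry of $\widehat{\psl}(2|2)$, and the realization of simple bimodules as symmetric and exterior squares all appear in \cite{KS}; see also \cite{Ser,MM}.

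Section 2 expresses $U_s(J)$ through $\gh$, and Section 3 sets up the cube of weights. Sections 4--7 prove parts (a)--(d) in turn.

Modules are $\Z_2$-graded and morphisms are even, except that the objects of $\NN_d$ and $\mathcal Q_i$ carry no grading. Brackets are supercommutators, and $\UU(\mathfrak l)$ is the enveloping algebra of a Lie superalgebra $\mathfrak l$. We write $N[i]$ for the $i$-eigenspace of the element $h$ defined below.

\section{TKK construction and enveloping algebras}

Let $J$ be a unital Jordan superalgebra and put $\{a,b,c\}=(ab)c+a(bc)-(-1)^{|a||b|}b(ac)$. We recall two standard facts; see \cite[Section 2]{MZZ} and \cite{CK}. First, there is a centerless Lie superalgebra $\g=Lie(J)=\g[-1]\oplus\g[0]\oplus\g[1]$, finite-dimensional if $J$ is, generated by two copies $J^\pm=\g[\pm1]$ of $J$, in which
\begin{equation}\label{tkk}
[a^\pm,b^\pm]=0,\qquad [[a^\pm,b^\mp],c^\pm]=2\{a,b,c\}^\pm .
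\end{equation}
Second, if a Lie superalgebra is graded in degrees $-1,0,1$ and $y$ is an even element of degree $-1$, then its degree one part is a Jordan superalgebra under the product $\frac12[[a,y],b]$.

Let $\gh=J^-\oplus[J^+,J^-]\oplus J^+$ be the Lie superalgebra with generators $J^\pm$ and defining relations \eqref{tkk}. It is the universal central extension of $\g$. Indeed, it is perfect, and the kernel $Z$ of $\gh\to\g$ has degree zero and so commutes with $J^\pm$. Moreover, the relations \eqref{tkk} lie in non-zero degrees, so they lift to every central extension.

In $\gh$ put $L_a=\frac12[a^+,1^-]$ and $h=L_1$; then $\ad h$ defines the grading. We have $[L_a,b^+]=(ab)^+$ and $[L_b,1^-]=-b^-$, so the Jacobi identity gives
\begin{equation}\label{gen}
[a^+,b^-]=2L_{ab}+2[L_a,L_b].
\end{equation}
Set $f_{1/2}(t)=t^2-\frac14$, $f_1(t)=t^3-t$, and
$$A_s=\UU(\gh)/(f_s(h)).$$
Let $\pi\in A_s$ be the polynomial in $h$ that projects every $A_s$-module $N$ onto $N[s]$.

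\begin{prop}\label{dict}
The map $L_a\mapsto L_a\pi$ is an isomorphism $U_s(J)\simeq\pi A_s\pi$. Every object of $\Jm{s}$ has the form $N[s]$ for a finite-dimensional $A_s$-module $N$.
\end{prop}

\begin{proof}
Let $N$ be an $A_s$-module. Then the operators $L_a$ make $N[s]$ a bimodule. For $s=1$ this is the second fact above, applied to $\gh\ltimes N$. For $s=\frac12$ the products $a^+b^+$ vanish on $N$, so
$$a^+1^-b^++(-1)^{|a||b|}b^+1^-a^+=[[a^+,1^-],b^+]=2(ab)^+$$
on $N$. Since $2L_a=a^+1^-$ on $N[\frac12]$, the map $a\mapsto2L_a$ is a Jordan homomorphism.

Taking $N=A_s\pi$ we get a homomorphism $U_s(J)\to\pi A_s\pi$. As $J^+\pi=\pi J^-=0$, the Poincar\'e--Birkhoff--Witt (PBW) theorem gives $\pi A_s\pi=\UU(\gh[0])\pi$. By \eqref{gen} the homomorphism is onto.

Conversely, let $M$ be a $U_s(J)$-module of any dimension. If $s=1$, then $\gh$ acts on $Lie(J\oplus M)$, and we let $N$ be the submodule generated by $M^+$. If $s=\frac12$, let $a^+$ and $a^-$ act on $N=M\oplus M$ by
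$\left(\begin{smallmatrix}0&2L_a\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\2L_a&0\end{smallmatrix}\right)$. The relations \eqref{tkk} hold, because $2\{a,b,c\}=abc\pm cba$ in an associative superalgebra. In both cases $N[s]=M$, and $N$ is finite-dimensional if $M$ is. The choice $M=U_s(J)$ proves injectivity.
\end{proof}

\section{Auxiliary facts}

\subsection{The four Lie superalgebras}
The TKK superalgebras we need are as follows \cite{Kac1,Kan,CK}. In the last column the form lives on a space of dimension $(m-3|2n)$, with $m\geq3$ and $n\ge1$.
$$
\begin{array}{c|cccc}
J& JP(2)&Kan(n)&M_{1,1}^+&\text{bilinear form}\\ \hline
\g& P(3)&H(n+3)&\psl(2|2)&\osp(m|2n)\\
\dim V&6&n+3&4&m
\end{array}
$$
In each case $\g_{\bar0}$ contains $\so(V)$ for an orthogonal space $V$ of the indicated dimension, and $1^\pm,h$ span the subalgebra $\so(3)$ of a non-degenerate three-dimensional subspace. Being semisimple, $\so(V)$ lifts to $\gh$.

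We identify $\so(V)$ with $\Lambda^2V$, where $v\wedge w$ acts by $u\mapsto(w,u)v-(v,u)w$. Choose orthogonal hyperbolic pairs $x_i,y_i\in V$ with $(x_i,y_i)=1$, for $1\le i\le r=\lfloor\frac12\dim V\rfloor$. The elements $h_i=x_i\wedge y_i$ span a Cartan subalgebra $\mathfrak t$, and we may assume $h=h_1$. Weights are written in the dual basis $\varepsilon_1,\dots,\varepsilon_r$.

The Poisson superalgebra is $\Lambda V$, with the bracket that extends $[v,w]=(v,w)z$ by the Leibniz rule. Here $z$ is the unit of $\Lambda V$, and $H(\dim V)$ is the quotient of $\bigoplus_{j<\dim V}\Lambda^jV$ by $\C z$.

The next lemma is well known. It shows that the explicit central extensions used below are the universal ones.

\begin{lem}\label{center}
In the four cases $\dim Z$ is at most $1$, $1$, $3$ and $0$ respectively.
\end{lem}

\begin{proof}
Except for $H(n+3)$, the algebra $\g_{\bar0}$ is semisimple. A central extension then has a $\g_{\bar 0}$-equivariant linear section, so it is given by a $\g_{\bar0}$-invariant symmetric form on $\g_{\bar1}$. For $P(3)$ the module $\g_{\bar1}$ is the sum of $V$ and a simple module that is not self-dual. For $\psl(2|2)$ it is $V\oplus V$, and for $\osp(m|2n)$ it is simple and symplectic. This gives the bounds $1$, $3$ and $0$.

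The superalgebra $H(d)$, $d\geq5$, has a non-degenerate invariant form, the top coefficient of $\varphi\wedge\psi$. Hence its central extensions correspond to skew derivations modulo inner ones. The outer derivations are spanned by the bracket with $\Lambda^dV$ and by the grading derivation \cite[Section 5.1]{Kac2}. The first is skew, while the second multiplies the form by $d-4\neq0$.
\end{proof}

\subsection{The cube of weights}
Write $A=A_s$. Every two-sided ideal of $\UU(\gh)$ is stable under $\ad\so(V)$, hence under the automorphisms $\exp\ad X$ given by root vectors of $\so(V)$. These realize the Weyl group, which contains all permutations of the $h_i$. Therefore $f_s(h_i)=0$ in $A$ for all $i$, and
$$1=\sum_{\lambda}e_\lambda,\qquad h_ie_\lambda=\lambda_ie_\lambda,\qquad \lambda\in\{-s,-s+1,\dots,s\}^r,$$
with orthogonal even idempotents $e_\lambda$. Put $e_\lambda=0$ for $\lambda$ outside this cube. We shall use two rules:
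\begin{itemize}
\item $Xe_\lambda=e_{\lambda+\mu}X$ if $X\in\gh$ has weight $\mu$;
\item an ideal containing $e_\lambda$ contains $e_{w\lambda}$ for every $w$ in the Weyl group.
\end{itemize}
Let $e_F$ be the sum of the $e_\lambda$ over the edge $\lambda_1=\dots=\lambda_{r-1}=s$. Let $e_+$ and $e_-$ be the idempotents at its ends $(s,\dots,s,\pm s)$.

\begin{lem}\label{edge}
Suppose that the centralizer $\kk$ of $h_1,\dots,h_{r-1}$ in $\gh$ is spanned by $\mathfrak t$, $Z$, two odd vectors $X_1,X_2$ of weight $\varepsilon_r$, and two odd vectors $Y_1,Y_2$ of weight $-\varepsilon_r$. Let $R$ be the symmetric algebra of $Z$. Then $e_\pm Ae_\pm=Re_\pm$. If $s=1$, then also
$$e_+Ae_-=R\beta,\qquad e_-Ae_+=R\delta,\qquad\text{where}\quad\beta=X_1X_2e_-,\quad \delta=Y_2Y_1e_+ .$$
\end{lem}

\begin{proof}
Let $X$ have weight $\mu$. If $\mu_i>0$ for some $i<r$, then $Xe_F=0$. If $\mu_i<0$ for some $i<r$, then $e_FX=0$. Order a weight basis of $\gh$ with the vectors of the second kind on the left, a basis of $\kk$ in the middle, and the remaining vectors on the right. The PBW theorem gives $e_FAe_F=\UU(\kk)e_F$.

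Since $X_ie_+=0$, the space $\UU(\kk)e_+$ is spanned over $R$ by $e_+$, $Y_1e_+$, $Y_2e_+$ and $Y_2Y_1e_+$. Likewise $\UU(\kk)e_-$ is spanned by $e_-$, $X_1e_-$, $X_2e_-$ and $X_1X_2e_-$. Now compare weights.
\end{proof}

We shall prove lower bounds with induced modules. Suppose that a subalgebra $\pp\subset\gh$ contains $\so(V)\oplus Z$, and that $\gh/\pp$ is odd and isomorphic to $V$. For a character $\chi$ of $\pp$ put
$$I_\chi=\UU(\gh)\otimes_{\UU(\pp)}\C_\chi .$$
As an $\so(V)$-module, $I_\chi\simeq\Lambda V$. Hence $I_\chi$ is an $A_1$-module on which $e_+$ and $e_-$ are non-zero and $Z$ acts by $\chi$.

\subsection{Morita equivalence}
An even idempotent $e\in U=\pi A\pi$ is \emph{full} if $UeU=U$, or equivalently if $\pi=0$ in $A/AeA$. In that case $M\mapsto eM$ is an equivalence from $U$-modules to $eUe$-modules, commuting with the change of parity. If $\pi=\sum a_ieb_i$, then $M=\sum a_ieM$, so $M$ is finite-dimensional exactly when $eM$ is.

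In our cases $eUe$ is purely even. Its graded modules then form two copies of the category of ungraded modules, interchanged by the change of parity. The categories $\NN_d$ and $\mathcal Q_i$ are indecomposable, so this accounts for the two blocks in Theorem~\ref{main}.

\section{Representations of $JP(2)$}

Here $\dim V=6$. Let $\Lambda^3_+\subset\Lambda^3V$ be the submodule generated by $x_1\wedge x_2\wedge x_3$. As a module over $\so(6)\simeq\ssl(4)$ it is $S^2\C^4$. Its weights are the $\pm\varepsilon_i$ and the four Weyl conjugates of $(1,1,1)$, each with multiplicity one. The simple summands of $S^2(\Lambda^3_+)$ have dimensions $35$ and $20$, and do not occur in $\Lambda V$. Hence $[\Lambda_+^3,\Lambda_+^3]=0$, and
$$\gh=\C z\oplus V\oplus\Lambda^2V\oplus\Lambda^3_+$$
is a subalgebra of the Poisson superalgebra. It is a perfect central extension of $P(3)$, universal by Lemma~\ref{center}; compare \cite{Ser}.

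For the same reason, the antisymmetrization map from $\gh$ to the Clifford algebra of $V$ is a Lie homomorphism. So the spinor module is an $A_{1/2}$-module with $z=1$. Twisting by the automorphisms that multiply $\Lambda^jV$ by $t^{j-2}$, we obtain $A_{1/2}$-modules with any non-zero value of $z$.

Lemma~\ref{edge} applies with $R=\C[z]$ and
$$
\begin{array}{ll}
X_1=x_3,\qquad& X_2=[y_1\wedge y_2,\;x_1\wedge x_2\wedge x_3]=(h_1+h_2)\wedge x_3,\\[1mm]
Y_1=y_3,& Y_2=[x_1\wedge y_2,\;x_2\wedge y_1\wedge y_3]=(h_1-h_2)\wedge y_3 .
\end{array}
$$
Both $x_1\wedge y_2$ and $x_2\wedge y_1\wedge y_3$ lie in $\gh$. The first raises $h_1$ and the second raises $h_2$, so both kill $e_F$. Thus
\begin{equation}\label{Prel}
Y_2e_F=0,\qquad [X_2,Y_1]=h_1+h_2 .
\end{equation}

\begin{lem}\label{Pfull}
If $s=\frac12$, each of $e_+$ and $e_-$ is full. If $s=1$, then $e_++e_-$ is full.
\end{lem}

\begin{proof}
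Work modulo the ideal generated by the idempotent in question. If $e_{\lambda+\varepsilon_3}=e_{\lambda-\varepsilon_3}=0$, then $X_2e_\lambda=Y_1e_\lambda=0$, and \eqref{Prel} gives $(\lambda_1+\lambda_2)e_\lambda=0$. For $s=\frac12$ this shows that the other end of the edge vanishes. For $s=1$ it gives $e_{(1,1,0)}=0$, hence $e_{(1,0,\pm1)}=0$ by the Weyl group, and then $e_{(1,0,0)}=0$. Every non-zero point of the cube is conjugate to one of the points considered, so $\pi=0$.
\end{proof}

\begin{thm}\label{P}
For $J=JP(2)$, the algebra $U_{1/2}(J)$ is Morita equivalent to $\C[z]$, and $U_1(J)$ is Morita equivalent to the algebra of upper triangular $2\times2$ matrices over $\C[z]$.
\end{thm}

\begin{proof}
For $s=\frac12$ we have $e_+Ae_+=\C[z]e_+$. This is a polynomial ring, since $z$ takes infinitely many values on the twisted spinor modules.

For $s=1$ put $e=e_++e_-$. By \eqref{Prel} we have $\delta=0$, so $eAe=\C[z]e_+\oplus\C[z]e_-\oplus\C[z]\beta$. As $\beta=e_+\beta e_-$, it remains to prove that no non-zero polynomial in $z$ kills $\beta$.

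Let $\pp=\C z\oplus\Lambda^2V\oplus\Lambda_+^3$, and let $I_t$ be induced from the character with $z\mapsto t$. Let $v$ be its generator and put $m=x_1x_2v$. Since $\Lambda^2V\oplus\Lambda^3_+$ kills $v$, we have $X_2m=[[X_2,x_1],x_2]v$. This is zero, because $(1,1,1)$ is not a weight of $V$. The vector $Y_1m$ has weight $(1,1,-1)$, and
$$\beta Y_1m=X_1[X_2,Y_1]m=2x_3x_1x_2v\neq0 .$$
So $\beta$ acts non-trivially on $I_t$ for every $t\in\C$.
\end{proof}

A module over the triangular algebra is a homomorphism $\beta$ between two $\C[z]$-modules. Fix a generalized eigenvalue $t$, and let $\alpha$ and $\gamma$ be the actions of $z-t$ on the source and the target. We obtain exactly $\mathcal Q_1$, which proves Theorem~\ref{main}(a).

\begin{Cor}\label{squares}
For each $t$ there is, up to parity, one simple special bimodule $M(t)$ with $z=t$. The simple unital bimodules with $z=t$ are $S^2M(t/2)$, $\Lambda^2M(t/2)$ and their opposites.
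\end{Cor}

\begin{proof}
The first claim follows from Theorem~\ref{P}. Write $M(t/2)=N[\frac12]$ as in Proposition~\ref{dict}. Since $e_+$ and $e_-$ are full, $e_+N$ and $e_-N$ are lines. They have opposite parities, because the odd operators $X_i,Y_j$ do not all vanish on their sum. Now $N\otimes N$ is an $A_1$-module with $e_\pm(N\otimes N)=e_\pm N\otimes e_\pm N$. One of these lines lies in $S^2N$ and the other in $\Lambda^2N$. So $(S^2N)[1]$ and $(\Lambda^2N)[1]$ correspond to the two one-dimensional $eAe$-modules with $z=t$.
\end{proof}

\section{Representations of $Kan(n)$, $n\geq2$}

Here $\dim V=n+3$, and $\gh=\bigoplus_{j<n+3}\Lambda^jV$ by Lemma~\ref{center}. Let $W$ be the orthogonal complement of $x_1,y_1$, so that $\dim W=n+1\geq3$. The subspaces $W$, $h\wedge W$, $\so(W)=\Lambda^2W$ and $h\wedge\Lambda^2W$ lie in $\gh[0]$. We denote their images in $U=\pi A_s\pi$ by the same symbols.

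\begin{lem}\label{Kgen}
These four subspaces generate $U$.
\end{lem}

\begin{proof}
By \eqref{jordan} and induction on the length of a monomial, $U$ is generated by the $L_a$ and $L_{ab}$, where $a,b$ run through generators of $J$. The double $Kan(n)=\Lambda(n)\oplus\overline{\Lambda(n)}$ is generated by the Grassmann variables $\xi_i$ and by $\bar1$. So $L_{\xi_i}$, $L_{\xi_i\xi_j}$, $L_{\bar1}$ and $L_{\bar\xi_i}$ generate $U$.

In the TKK realization, $W$ has an orthogonal basis $\eta,\xi_1,\dots,\xi_n$, and $1^-$ is a multiple of $y_1\wedge\eta$. For a monomial $\varphi$ in the $\xi_i$, the elements $\varphi^+$ and $\bar\varphi^+$ are multiples of $x_1\wedge\eta\wedge\varphi$ and $x_1\wedge\varphi$. Taking the bracket with $1^-$, we see that $L_\varphi$ and $L_{\bar\varphi}$ are multiples of $h\wedge\varphi$ and $\eta\wedge\varphi$.
\end{proof}

\begin{thm}\label{K}
We have $U_{1/2}(Kan(n))=0$ and $U_1(Kan(n))\simeq\End(\Lambda W)\otimes\C[z]$.
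\end{thm}

\begin{proof}
For $w\in W$ define elements of $U$ by $w'=s^{-1}\,h\wedge w$ and $w^*=w-\frac12zw'$. In $\gh$ we have $[v,w]=(v,w)z$, $[v,h\wedge w]=(v,w)h$ and $[h\wedge v,h\wedge w]=0$. Since $h=s$ in $U$,
$$[v',w']=[v^*,w^*]=0,\qquad [v^*,w']=(v,w).$$
These are the relations between exterior multiplications and contractions on $\Lambda W$, and they do not involve $z$. If $U\ne0$, these elements therefore generate a subalgebra $C\simeq\End(\Lambda W)$. Then $U=C\otimes B$, where $B$ is the supercentralizer of $C$.

For $X\in\so(W)$ let $X_C\in C$ be its natural action on $\Lambda W$. The elements $X$ and $X_C$ have the same brackets with all $w'$ and $w^*$. Hence $X\mapsto X-X_C$ is a Lie homomorphism $\so(W)\to B$. Let $b$ be the image of $h_2$. The eigenvalues of $(h_2)_C$ are $-1,0,1$, so the relation $f_s(h_2)=0$ gives
$$f_s(b-1)=f_s(b)=f_s(b+1)=0 .$$
For $s=\frac12$ these three polynomials in $b$ are coprime, so $U=0$.

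For $s=1$ their greatest common divisor is $b$, so $b=0$. As $h_2$ generates $\so(W)$ as an ideal, $X=X_C$ for all $X\in\so(W)$. In particular, $\so(W)$ commutes with $B$.

Next, $h\wedge v\wedge w$ and $v'w'$ both commute with every $u'$, and both have bracket $(u,v)w'-(u,w)v'$ with $u\in W$. So
$$v\wedge w\ \longmapsto\ h\wedge v\wedge w-v'w'$$
is an $\so(W)$-equivariant map from $\Lambda^2W$ to the trivial module $B$. It vanishes, since $\dim W\ge3$. By Lemma~\ref{Kgen}, $U$ is generated by $C$ and $z$.

Finally, let $\pp=\C z\oplus\bigoplus_{2\le j<n+3}\Lambda^jV$. The modules $I_t$ induced from the characters $z\mapsto t$ show that $z$ takes every value on non-zero $U$-modules. Hence $U=C\otimes\C[z]$.
\end{proof}

This proves Theorem~\ref{main}(b), and gives all indecomposable objects.

\begin{Cor}
The indecomposable finite-dimensional unital $Kan(n)$-bimodules are
$$\Lambda W\otimes\C[z]/(z-t)^l,\qquad t\in\C,\quad l\geq1,$$
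and their opposites. The simple ones are the $I_t[1]$, of dimension $2^{n+1}$, and their opposites.
\end{Cor}

\section{Representations of $M^+_{1,1}$}

Here $\dim V=4$. Let $*$ be the Hodge operator on $\so(V)=\Lambda^2V$, normalized by $*h_1=h_2$ and $*h_2=h_1$. Let $E$ be a plane with a symplectic form $\omega$. The three-dimensional central extension of $\psl(2|2)$ (see \cite{MM}) can be written as
$$\gh_{\bar0}=\so(V)\oplus Z,\qquad Z=S^2E,\qquad\gh_{\bar1}=V\otimes E,$$
$$[v\otimes a,\,w\otimes b]=2\omega(a,b)\,{*}(v\wedge w)+(v,w)\,ab .$$
The Jacobi identity holds because $(*(v\wedge w))u$ is alternating in $v,w,u$, and because $\omega(a,b)a'+\omega(b,a')a+\omega(a',a)b=0$ in a plane. The extension is perfect, and universal by Lemma~\ref{center}. The group $SL(E)$ acts on it, fixing $\so(V)$.

Choose $a_1,a_2\in E$ with $\omega(a_1,a_2)=1$. Put $k=a_1^2$, $c=a_1a_2$ and $p=a_2^2$ in $Z$. Lemma~\ref{edge} applies with $R=\C[c,k,p]$, $X_i=x_2\otimes a_i$ and $Y_j=y_2\otimes a_j$. Since $r=2$, we have $e_F=\pi$, and
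\begin{equation}\label{Mrel}
[X_i,Y_j]\pi=b_{ij}\pi,\qquad (b_{ij})=\begin{pmatrix}k&c+2s\\c-2s&p\end{pmatrix},\qquad d:=\det(b_{ij})=4s^2-\Delta .
\end{equation}

\begin{lem}\label{Mfull}
If $s=\frac12$, each of $e_+$ and $e_-$ is full. If $s=1$, then $e_++e_-$ is full. In both cases
$$X_1X_2Y_2Y_1e_+=d\,e_+,\qquad Y_2Y_1X_1X_2e_-=d\,e_- .$$
\end{lem}

\begin{proof}
Modulo the ideal generated by the idempotent in question, at most one $e_\lambda$ on the edge survives. So $X_i\pi=Y_j\pi=0$ there, and $4s\pi=(b_{12}-b_{21})\pi=0$.

From $X_ie_+=0$ we get $X_2Y_2Y_1e_+=(b_{22}Y_1-b_{21}Y_2)e_+$. Applying $X_1$ gives $(b_{22}b_{11}-b_{21}b_{12})e_+$. The second formula is proved in the same way.
\end{proof}

\begin{thm}\label{M}
For $J=M_{1,1}^+$, the algebra $U_{1/2}(J)$ is Morita equivalent to $R/(\Delta-1)$, and $U_1(J)$ is Morita equivalent to
$$\Gamma=\begin{pmatrix}R&R\\(\Delta-4)R&R\end{pmatrix}.$$
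\end{thm}

\begin{proof}
Let $s=\frac12$. Then $Y_2Y_1e_+=0$, so $d\,e_+=0$, and $e_+Ae_+=Re_+$ is a quotient of $R/(\Delta-1)$. It is non-zero, because $e_+$ is full and $J$ has the special bimodule $\C^{1|1}$. The kernel of $R\to Re_+$ is $SL(E)$-stable, and the quadric $\Delta=1$ is a single orbit. So the kernel vanishes on the whole quadric, and equals $(\Delta-1)$.

Let $s=1$ and $e=e_++e_-$. By Lemmas~\ref{edge} and~\ref{Mfull}, $eAe$ is spanned over $R$ by $e_+,e_-,\beta,\delta$, and
\begin{equation}\label{bd}
\beta\delta=d\,e_+,\qquad\delta\beta=d\,e_-,\qquad d=4-\Delta .
\end{equation}
Any $\chi\in Z^*$ is a quadratic form on the plane $E$, so $\chi(a^2)=0$ for some $a\neq0$. Then $\chi$ extends by zero to a character of $\pp=\gh_{\bar0}\oplus(V\otimes a)$. The modules $I_\chi$ show that $Re_+$ and $Re_-$ are free over $R$. By \eqref{bd}, so are $R\beta$ and $R\delta$. Thus $e_+\mapsto E_{11}$, $e_-\mapsto E_{22}$, $\beta\mapsto E_{12}$, $\delta\mapsto dE_{21}$ is an isomorphism $eAe\simeq\Gamma$.
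\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
The quadric $\Delta=1$ is a smooth surface, so the special blocks are equivalent to $\NN_2$.

If $\Delta(\chi)\neq4$, then $d$ is invertible on modules with generalized character $\chi$. After inverting $d$, the algebra $\Gamma$ becomes the full $2\times2$ matrix algebra. So the unital blocks are equivalent to $\NN_3$.

If $\Delta(\chi)=4$, the differential of $\Delta$ at $\chi$ is non-zero. So the completion of $R$ at $\chi$ has the form $\C[[u_1,u_2,d]]$, and by \eqref{bd} $d$ acts as $\beta\delta+\delta\beta$. A $\Gamma$-module with generalized character $\chi$ is therefore a pair of spaces with maps $\beta,\delta$ whose composites are nilpotent, together with commuting nilpotent operators $u_1,u_2$ that commute with $\beta$ and $\delta$. Call these operators $\alpha,\zeta$ on the first space and $\gamma,\eta$ on the second. This is $\mathcal Q_2$.
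\end{proof}

\begin{Cor}
Up to parity, the simple bimodules are as follows. For $\Delta(\chi)=1$ there is one special bimodule $M(\chi)$. For $\Delta(\chi)\ne4$ there is one unital bimodule, $I_\chi[1]$. For $\Delta(\chi)=4$ there are two unital bimodules, $S^2M(\chi/2)$ and $\Lambda^2M(\chi/2)$.
\end{Cor}

\begin{proof}
The numbers come from Theorem~\ref{M}. If $\Delta(\chi)\neq4$, then $I_\chi[1]$ is simple because $\dim eI_\chi=2$. The last claim is proved exactly as Corollary~\ref{squares}.
\end{proof}

\begin{rem}
By Theorem~\ref{M}, a unital bimodule on which $Z$ acts by a character with $\Delta(\chi)\neq4$ is semisimple. For non-zero $\chi$ with $\Delta(\chi)=0$, this disagrees with an intermediate lemma in Section~6.3 of the arXiv version of \cite{KS}, which asserts a non-split self-extension with scalar action of $Z$. The description of the block as $\NN_3$ is unaffected.
\end{rem}

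\section{The Jordan superalgebra of a bilinear form}

Here $\gh=\g=\osp(T)$, where $T$ has dimension $(m|2n)$ and $T_{\bar0}=V$. We identify $\g$ with the super exterior square $\Lambda^2T$, acting by
$$(u\wedge v)w=(v,w)u-(-1)^{|u||v|}(u,w)v .$$
Choose odd vectors $p,q\in T$ with $(p,q)=1$. Let $T'$ be their orthogonal complement, and put $\g'=\osp(T')$. The subalgebra $\mathfrak{sp}(\C p\oplus\C q)\simeq\ssl(2)$ contains an element $H$ with $Hp=p$ and $Hq=-q$. The eigenspaces of $\ad H$ are
$$\g(2)=\C\,p\wedge p,\quad\g(1)=p\wedge T',\quad\g(0)=\C H\oplus\g',\quad\g(-1)=q\wedge T',\quad\g(-2)=\C\,q\wedge q .$$
The modules $\Lambda^bT$ are $A_1$-modules, and $\Lambda T=\C[p,q]\otimes\Lambda T'$.

\begin{lem}\label{simple}
For every $b\ge0$ the $\g$-module $\Lambda^bT$ is simple.
\end{lem}

\begin{proof}
A non-zero submodule contains a non-zero vector killed by $\g(1)\oplus\g(2)$. As $\g(2)$ acts by multiples of $p\,\partial/\partial q$, this vector does not involve $q$. On such vectors $p\wedge u$ acts, up to sign, as $p$ times contraction with $u\in T'$. So the vector is a multiple of $p^b$. Thus every non-zero submodule contains $p^b$, and hence $q^b$. The non-degenerate invariant form on $\Lambda^bT$ pairs these two vectors, so the orthogonal complement of a non-zero submodule is zero.
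\end{proof}

For a non-zero finite-dimensional $A_1$-module $N$, let $N^{\rm top}$ be the eigenspace of the largest eigenvalue of $H$. This eigenvalue is an integer $b\geq0$.

\begin{lem}\label{top}
Every non-zero homogeneous $v\in N^{\rm top}$ generates a submodule isomorphic to $\Lambda^bT$ or to its opposite.
\end{lem}

\begin{proof}
We begin with an isotropic root argument, as in \cite[Lemma 7.1]{KS}. The odd elements $P=p\wedge y_1$ and $Q=q\wedge x_1$ satisfy $[P,Q]=H+h$, as one checks on $p,q,x_1,y_1$. Suppose that $w\in N^{\rm top}$ and $hw=w$. Then $Pw=0$ because $P$ raises $H$, and $Qw=0$ because $Q$ raises $h$. So $(b+1)w=0$, and $w=0$.

The eigenvalues of $h$ on the $\so(V)$-module $N^{\rm top}$ are symmetric about zero, so $h$ acts on it by zero. Now $h$ generates $\g'$ as an ideal: either $\g'$ is simple, or $\g'=\so(4)$ and $h$ has a component in both factors. Hence $\g'$ kills $N^{\rm top}$.

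Thus $\g(0)\oplus\g(1)\oplus\g(2)$ acts on $v$ and on $p^b\in\Lambda^bT$ by the same character. The module induced from this character has a unique simple quotient, since its top eigenspace is a line that generates it. By Lemma~\ref{simple}, $\UU(\g)v$ maps onto $\Lambda^bT$, up to parity. It remains to show that $\dim\UU(\g)v\le\dim\Lambda^bT$.

Let $F_j$ be the $\ssl(2)$-submodule generated by the vectors $u_1\cdots u_iv$ with $i\le j$ and $u_1,\dots,u_i\in\g(-1)$, and let $F_{-1}=0$. By the PBW theorem, the $F_j$ exhaust $\UU(\g)v$. Modulo $F_{j-1}$, the vector $u_1\cdots u_jv$ has two properties.
\begin{itemize}
\item It is supersymmetric in $u_1,\dots,u_j$, because $[\g(-1),\g(-1)]\subset\g(-2)$ commutes with $\g(-1)$.
\item It is killed by $\g(2)$, because moving an element of $\g(2)$ to the right leaves only terms with $j-2$ factors from $\g(-1)$.
\end{itemize}
Since $\g(-1)$ is $T'$ with reversed parity, $F_j/F_{j-1}$ is generated by at most $\dim\Lambda^jT'$ highest vectors of weight $b-j$. It is finite-dimensional, so it vanishes for $j>b$, and
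$$\dim\UU(\g)v\le\sum_{j=0}^b(b-j+1)\dim\Lambda^jT'=\dim\Lambda^bT .\qedhere$$
\end{proof}

\begin{thm}\label{form}
The category $\Jm{\frac12}$ is zero. The category $\Jm{1}$ is semisimple, and its simple objects are $(\Lambda^bT)[1]$, $b\geq1$, and their opposites.
\end{thm}

\begin{proof}
There are odd $u,u'\in J$ with $uu'=1$. On a special bimodule the ordinary commutator of $2L_u$ and $2L_{u'}$ equals $2$. Taking the trace shows that a finite-dimensional special bimodule is zero.

Let $N\ne0$ be a finite-dimensional $A_1$-module, and choose a non-zero homogeneous $v\in N^{\rm top}$. By $\ssl(2)$-theory, $\g(-2)^bv$ is a line in the lowest eigenspace of $H$. So some homogeneous $\varphi\in(N^*)^{\rm top}$ does not vanish on it. By Lemma~\ref{top}, the submodules $S=\UU(\g)v\subset N$ and $S'=\UU(\g)\varphi\subset N^*$ are simple. The pairing between them is non-zero, hence perfect, so $N=S\oplus(S')^\perp$.

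By induction, $N$ is a direct sum of modules $\Lambda^bT$ and their opposites. For a simple $A_1$-module $S$, the $\pi A_1\pi$-module $\pi S$ is zero or simple. Moreover $(\Lambda^bT)[1]\neq0$ exactly when $b\ge1$. Now apply Proposition~\ref{dict}.
\end{proof}

This proves part (d) and completes the proof of Theorem~\ref{main}.

\end{document}
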